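\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\hcs}{\widehat{\operatorname{cs}}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

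\begin{document}

\title{The SU(n) Casson invariants of spliced sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $SU(n)$ Casson invariant has degree $n-1$ with respect to splicing, and we compute its differences of order $n-1$ in closed form. For arbitrary knots in $S^3$ the answer is an explicit multiple of the product of their $SU(2)$ Casson knot invariants. We also prove that, for $n\ge4$, the invariant of the spliced sum of two knots is not a polynomial in finitely many invariants of the knots. Both results rest on a formula expressing the invariant as a sum over trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $L=L_1\cup\dots\cup L_r$ be a framed oriented link in a homology 3-sphere $\Si_0$, and let $K_1,\dots,K_r$ be oriented knots in homology 3-spheres $\Si_1,\dots,\Si_r$. For $S\subset\{1,\dots,r\}$, the spliced sum $M_S$ is formed from $\Si_0$ by replacing a tubular neighborhood of $L_j$ with the complement of $K_j$ for each $j\in S$. The meridian of $K_j$ is glued to the framing curve of $L_j$, and the longitude of $K_j$ to the meridian of $L_j$. The zero-framed Hopf link in $S^3$ gives the usual spliced sum of two knots, which we denote by $M(K_1,K_2)$.

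Casson's invariant of $M(K_1,K_2)$ is the sum of those of $\Si_1$ and $\Si_2$ \cite{BN,FM}. For the $SU(3)$ invariant of \cite{BH1}, Boden and Herald proved a connected sum formula \cite{BH2}. In \cite{BH3} they proposed a method for torus splittings, in which families of gluing parameters contribute nothing. Boden and Himpel \cite{BHi} applied it to $(2,q)$ torus knots and found a constant multiple of $\la'(K_1)\la'(K_2)$, where $\la'(K)=\frac12\Delta_K''(1)$ is the Casson knot invariant. Bai and Zhang \cite{BZ} later constructed $SU(n)$ Casson invariants for all $n$ and asked about their properties. The LMO invariant has a splicing formula \cite{MM}, but we know of no published one for $SU(n)$ with $n\ge4$.

In this paper we extend the product formula to all ranks and all knots. The construction in \cite{BZ} involves a choice of weights for reducible connections. We fix one such choice in Section \ref{Sec2} and call the invariant $\la_n$. Then $\la_2$ is $-2$ times Casson's invariant, and $\la_3-\la_2$ is the invariant $\la_{SU(3)}$ of \cite{BH1}. Let $B$ be the linking matrix of $L$ and set
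\begin{equation}\label{EqQ}
Q_{jk}=\la_2(\Si_j)\,\delta_{jk}+B_{jk}\,\Delta''_{K_k}(1).
\end{equation}
Our main result, Theorem \ref{main}, states that
\begin{equation}\label{EqMain}
\sum_{S}(-1)^{r-|S|}\la_n(M_S)=
\begin{cases}
0&\text{if } r\ge n,\\[1ex]
\displaystyle\frac1{n^2}\sum_{\pi\in S_r}\sgn(\pi)\prod_{c}\big(n(|c|+1)\big)\prod_{j=1}^rQ_{j\pi(j)}&\text{if } r=n-1,
\end{cases}
\end{equation}
where $c$ runs over the cycles of the permutation $\pi$, fixed points included. For example, if the knots lie in $S^3$ and all entries of $B$ equal $1$, the second line is $n^{n-2}\prod_j\Delta''_{K_j}(1)$. For $n=3$ and two knots in $S^3$, we get $\la_{SU(3)}(M(K_1,K_2))=-4\la'(K_1)\la'(K_2)$. This corrects the constant $16$ stated in \cite{BHi}; see Remark \ref{Rem16}.

In every rank, \eqref{EqMain} shows that $\la_n(M(K_1,K_2))$ is a polynomial of degree at most $n-1$ under repeated connected sums of the knots, and it gives the part of degree $n-1$ (Corollary \ref{CorPoly}). One would like an exact expression for $\la_n(M(K_1,K_2))$ as a polynomial in finitely many numerical invariants of $K_1$ and $K_2$. Theorem \ref{nofinite} shows that none exists for any $n\ge4$, even for $(2,q)$ torus knots.

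The argument runs as follows. We perturb separately on the link complement and on the knot complements. A perturbed flat connection then determines a graph, whose vertices are its irreducible summands on the pieces and whose edges are its characters on the tori. A twist flow shows that only forests contribute. The weight of a forest with $k$ trees is a polynomial of degree at most $k-1$ in certain spectral flows, and this gives the first line of \eqref{EqMain}. When $r=n-1$, only summands of rank at most two survive. The weights then close up the rank two moduli space of each knot complement to a cycle, much as the signature accounts for the ends of the $SU(2)$ moduli space in Herald's work \cite{H2}. The alternating sum becomes an intersection number in a torus.

Section \ref{Sec2} defines $\la_n$ and establishes the invariance we need. Section \ref{Sec3} proves the sum over trees, and Section \ref{Sec4} contains the spectral flow calculations. The main theorem is proved in Section \ref{Sec5}, and Section \ref{Sec6} treats torus knots.

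\section{The $SU(n)$ Casson invariants}\label{Sec2}

The method of this section is that of Bai and Zhang \cite{BZ}, which extends \cite{T,BH1}: a reducible connection is weighted by an equivariant Euler characteristic of its spectral flow, corrected by Chern--Simons invariants. We give the details because we need polynomial weights and perturbations that are not exact. We do not claim that our weights for $n=4$ coincide with those written down in \cite{BZ}.

Let $H=U(d_1)\times\dots\times U(d_p)$ and $k=\sum d_i$. Put $W_{ii}=u(d_i)$, and $W_{ij}=\Hom(\C^{d_i},\C^{d_j})$ for $i<j$. Let $R(H)$ be the group of virtual real representations generated by these and by $\R$. Let $R_c(H)$ be the subgroup generated by the $\Hom(\C^{d_i},\C^{d_j})$ for $i\le j$, that is, by the $W_{ij}$ with $i<j$ and the $2W_{ii}$. For an $H$-space $Y$, write $Y^*$ for the set of points whose stabilizer is the circle of scalars. For an actual representation $N\in R(H)$, set
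$$e_H(N)=\chi_c(N^*/H),$$
the Euler characteristic with compact supports.

\begin{lem}\label{LemWeight}
On each coset of $R_c(H)$, the function $e_H$ is given by an integer-valued polynomial of degree at most $k-1$. Denote this polynomial by $w(d,\ep,s)$ on the classes $\sum_{i\le j}s_{ij}W_{ij}$ with $(-1)^{s_{ii}}=\ep_i$. Its part of degree $k-1$ in the symmetric matrix $s$ is
\begin{equation}\label{EqTop}
\prod_i\frac{\ep_i^{d_i}}{d_i!}\ \sum_\tau\prod_{uv\in\tau}\big(-s_{i(u)i(v)}\big).
\end{equation}
Here $\tau$ runs over the trees on a fixed set of $k$ vertices, of which $d_i$ have color $i(u)=i$.
\end{lem}

\begin{proof}
The case $k=1$ is clear. Let $W_1,\dots,W_b$ be chosen among the complex representations generating $R_c(H)$. By additivity of $\chi_c$, the iterated difference of $e_H$ at $N$ in these directions is
$$\chi_c\Big(\big(N\times\textstyle\prod_l(W_l\setminus0)\big)^*/H\Big).$$
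The torus $U(1)^b$ acts by scaling the $W_l$, and we may pass to its fixed set. A point representing a fixed orbit determines an injective homomorphism $U(1)^b\to H/U(1)$. So the difference vanishes for $b\ge k$, and Newton's formula gives the first claim.

If $b=k-1$, we conjugate so that the image is the diagonal torus. The component in $N$ is then diagonal, and the component in each $W_l$ is a nonzero multiple of a matrix unit. These matrix units form a tree on the $k$ basis vectors. Conversely, every such point has scalar stabilizer and represents a fixed orbit. Modulo the diagonal torus, each tree gives a cell $\R^{\sum d_is_{ii}}\times(0,\infty)^{k-1}$, and the Weyl group permutes the cells freely. An edge between two vertices of color $i$ can be directed in two ways, which matches the step $2$ in $s_{ii}$. Thus the differences of order $k-1$ agree with those of \eqref{EqTop}.
\end{proof}

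Let $M$ be an oriented homology 3-sphere. We use unitary connections of class $L^2_3$; the flat ones have holonomy in $SU(n)$. Set
$$\cs(A)=\frac1{8\pi^2}\int_M\tr\big(A\wedge dA+\tfrac23A\wedge A\wedge A\big).$$
A \emph{perturbation} is a 1-form $\omega$ on a gauge invariant open set of connections which is locally the differential of a gauge invariant function, and whose $L^2$ dual is a smooth map $L^2_l\to L^2_l$ for all $l\ge3$. The zeros of $d\cs+\omega$ are called $\omega$-flat, or $h$-flat if $\omega=dh$.

Consider finitely many immersions $S^1\times D^2\to M$ that agree near $\{1\}\times D^2$, and let $\mathbb F$ be the free group on them. Holonomy defines a representation $\hol_x(A)$ of $\C[\mathbb F]$ for each $x\in D^2$. A \emph{Wilson function} is a finite sum of functions
$$A\mapsto\int_{D^2}\operatorname{Re}\tr\hol_x(A)(u_x)\,dx,$$
where $u_x$ is a smooth family in a finite dimensional subspace of $\C[\mathbb F]$ vanishing near $\partial D^2$. These are linear combinations of the cylinder functions of \cite[\S3.2]{KM}, so their differentials are perturbations. They are defined in all ranks, are additive under direct sum, and separate gauge orbits. We call a Wilson function \emph{special} if the $u_x$ lie in the ideal generated by commutators. Special functions vanish in rank one. We write $u(A)$ for the adjoint bundle with the connection $A$.

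\begin{lem}\label{LemAbund}
Let $A$ be a smooth connection on a connected 3-manifold. Let $\cH$ be a finite dimensional space of smooth $u(A)$-valued 1-forms containing no nonzero $d_A$-exact form.
\begin{enumerate}
\item If $0\ne a\in\cH$ is fixed by the stabilizer of $A$, then $dg(a)\ne0$ for some Wilson function $g$. If $A$ has no summand of rank one, $g$ can be taken special.
\item Some Wilson function is critical at $A$ with Hessian positive definite on $\cH$.
\item Suppose $\cH$ is a complex space of forms with values in $\Hom(V,V')\subset u(A)$, for inequivalent irreducible summands $V,V'$. Then the function in {\rm(2)} can be taken special. If $V$ and $V'$ have rank one, every Hermitian form on $\cH$ is the Hessian of a special function critical at $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of $\hol_0$ in the direction $a$ is a derivation $\partial_a$ on $\C[\mathbb F]$. Take enough loops that the image $\mathfrak a$ of $\hol_0(A)$ is the full commutant of the stabilizer, and that $\partial_a$ is not inner for any nonzero $a\in\cH$. Since $\mathfrak a$ is semisimple, a derivation that factors through $\mathfrak a$ is inner. Hence for each $a\ne0$ there is $u$ in the kernel of $\hol_0(A)$ with $\partial_au\ne0$. The rank of $\hol_x(A)$ is constant near $x=0$, so $u$ extends to a smooth family $u_x$ in the kernels. Each family below is to be multiplied by a narrow bump function of $x$.

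In (1) we have $\partial_au\in\mathfrak a$. Use $vu_x$, where $v$ has holonomy $(\partial_au)^*$. In the absence of rank one summands, the commutator ideal maps onto $\mathfrak a$ and we can take $v$ in it. In (2), use a sum of terms $u_x^*u_x$, whose Hessians are integrals of $2|\partial_au_x|^2$.

In (3), let $e,e'$ have as holonomies the isotypic projections for $V,V'$, and replace $u_x$ by $e'[u_x,e]$. This replaces $\partial_au$ by its block in $\Hom(V,V')$. These blocks are complex linear in $a$ and have no common zero $a\neq0$. In rank one they therefore give all linear functionals on $\cH$, and the squared moduli of such functionals span the Hermitian forms.
\end{proof}

For an $\omega$-flat connection $A$, the odd signature operator on $\Omega^{0+1}(M;u(A))$ is
$$D_A(\xi,a)=\big(d_A^*a,\ d_A\xi+*d_Aa-4\pi^2(\nabla\omega)a\big),$$
where $\nabla\omega$ is the Hessian of a local primitive. Its kernel is $H^0\oplus H^1$, and $A$ is \emph{nondegenerate} if $H^1=0$. Spectral flow is taken from the unperturbed product connection, with zero eigenvalues counted as positive.

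The values of $\cs$ on flat connections of rank at most $n$ form finitely many cosets of $\Z$. We only consider connections whose curvature is small in $L^2$. By Uhlenbeck compactness, $\cs(V)$ is then close to one of these values, denoted $\hcs(V)$, for every summand $V$. The function $\hcs$ is locally constant and additive.

Write $A=\bigoplus V_i\otimes\C^{d_i}$ with the $V_i$ irreducible and pairwise inequivalent, so that the stabilizer is $H$. Trivializations of the $V_i$ define an equivariant spectral flow $\SF_H(A)\in R(H)$. Set
$$N(A)=\SF_H(A)-2\sum_{i,j}\hcs(V_i)\,\rk(V_j)\,\Hom(\C^{d_i},\C^{d_j}).$$
By the index theorem on the mapping torus, $N(A)$ and the coset $\SF_H(A)+R_c(H)$ do not depend on the trivializations. The \emph{weight} $w(A)$ is the value at $N(A)$ of the polynomial belonging to this coset. For irreducible $A$ it is the sign $(-1)^{\SF(u(A))}$.

\begin{prop}\label{PropDeg}
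To every compact open subset $Z$ of the moduli space of $\omega$-flat connections one can assign a number $\deg(\omega,Z)$, additive in $Z$, which equals $\sum_{A\in Z}w(A)$ when all points of $Z$ are nondegenerate. It is unchanged if $\omega$ is replaced by a perturbation sufficiently $C^1$-close near $Z$, and $Z$ by the set of nearby solutions.
\end{prop}

\begin{proof}
Let $A_0\in Z$ have stabilizer $H$ and first cohomology $\cH$. For all perturbations near $\omega$, the implicit function theorem reduces the equation near $A_0$ to $df=0$. Here $f$ is an $H$-invariant function on a closed ball in $\cH$, embedded in the slice at $A_0$. In particular, the solutions near $Z$ form a compact set.

Let $A$ be a nondegenerate solution in the ball, with stabilizer $H'\subset H$, and let $\cH^-$ be the negative space of the Hessian of $f$ at $A$. The small eigenvalues of $D_A$ are zero on $\mathfrak h'$, occur in opposite pairs on two copies of $\mathfrak h/\mathfrak h'$, and have the signs of $-\operatorname{Hess}f$ normal to the orbit. Since $\hcs$ is additive,
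\begin{equation}\label{EqLocal}
N(A)=\big(N(A_0)-\cH\big)\big|_{H'}+\cH^-.
\end{equation}
For an invariant Morse function on a closed $H$-manifold $Y$, the equivariant handle decomposition \cite{W} gives
$$\sum e_{H'}\big(N|_{H'}\oplus\cH^-\big)=\chi_c\big((N\times Y)^*/H\big)$$
for every representation $N$, the sum being over critical orbits. Take $Y=\cH\cup\{\infty\}$. It follows that the left side is the same for two invariant Morse functions on the ball that agree near its boundary. This is a polynomial identity in $N$, so it holds for $N=N(A_0)-\cH$. Thus the total weight in the ball depends only on $f$ near the boundary.

Any perturbation near $\omega$ can be made nondegenerate by adding $dg$, where $g$ is an arbitrarily small smooth function of finitely many Wilson functions. To see this, treat the orbit types in order of decreasing stabilizer. Once the solutions of the earlier types are nondegenerate, those of the next type form a compact set. Lemma \ref{LemAbund}(1) and Sard's theorem make them nondegenerate within their stratum, and hence finite in number. Lemma \ref{LemAbund}(2), with cutoff functions, then makes them nondegenerate.

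Now let $\omega'$ be near $\omega$, and let $\omega'+dg$ and $\omega'+dg'$ be nondegenerate with $g,g'$ small. Cover $Z$ by finitely many of the balls. Choose smooth functions $\psi_i$ of Wilson functions, with sum $1$ near $Z$, so that $\psi_i$ vanishes near the boundary of the $i$-th ball and near the part of $Z$ outside it. The functions $g+(\psi_1+\dots+\psi_i)(g'-g)$ lead from $g$ to $g'$. Adding one much smaller function makes all of them nondegenerate without changing the weights at the two ends. Each step affects the solutions in the interior of a single ball, so the total weights for $g$ and $g'$ agree.

Define $\deg(\omega,Z)$ to be this common value for $\omega'=\omega$. If $\omega+dg$ is nondegenerate, then so is $\omega'+dg$ for $\omega'$ close enough to $\omega$, with the same weights. This proves the last claim.
\end{proof}

\begin{defn}
For $n\ge2$, let $\la_n(M)=\deg(0,Z)$, where $Z$ is the whole moduli space of flat connections of rank $n$.
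\end{defn}

The metric plays no role, since the dimensions of the kernels do not depend on it. An $SU(n)$ perturbation can be applied to the trace-free part of a connection, and the trace part of the equation then has a unique, nondegenerate solution. So $\la_n$ is a signed count of irreducible perturbed flat $SU(n)$ connections plus a correction from the reducible ones. By Taubes' theorem \cite{T}, $\la_2$ is $-2$ times Casson's invariant as normalized in \cite{AM}; see \cite[\S1.2]{BH1} for the sign. For $n=3$, a connection with stabilizer of rank two has weight $-\frac12(-1)^{\SF}(\SF_{\C^2}-4\hcs)$, where $\SF_{\C^2}$ is the real spectral flow of the off-diagonal block. Comparison with \cite[Theorem 1]{BH1} gives $\la_3=\la_{SU(3)}+\la_2$.

\section{The perturbed flat moduli space of a spliced sum}\label{Sec3}

Let $M=X_0\cup X_1\cup\dots\cup X_r$ be the spliced sum with $S=\{1,\dots,r\}$. Here $X_0$ is the complement of $L$, and for $j\geq1$, $X_j$ is the complement of $K_j$, with boundary $T_j$. We call the $X_j$ the \emph{pieces}. A character $z$ of $\pi_1T_j$ has coordinates $(m,\ell)\in P=(\R/\Z)^2$, where $e^{2\pi im}$ and $e^{2\pi i\ell}$ are its values on the meridian and longitude of $K_j$.

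On each piece choose a countable dense family of Wilson functions supported away from a fixed collar of the boundary. On $X_1,\dots,X_r$ we use only special functions. Complete their span to a separable Banach space $\cP$ as in \cite[\S3.2]{KM}. The estimates there show that $dh$ is a perturbation depending smoothly on $h\in\cP$. They also give the usual compactness: the $h$-flat moduli spaces are compact and accumulate only at flat connections as $h\to0$. We always take $h$ small.

Since $h$ is additive, a direct sum is $h$-flat exactly when its summands are. For $h$-flat connections $V,V'$ on a piece $X$, adding the Hessian term to the middle differential of the de Rham sequence defines cohomology groups $H^*(X;\Hom(V,V'))$ and $H^*(X;u(V))$. They satisfy duality and the Mayer--Vietoris theorem, so the image of $H^*(X)\to H^*(\partial X)$ is Lagrangian; compare \cite{H1}. For $j\ge1$, the $h$-flat connections of rank one on $X_j$ are flat, and they correspond to the points of the circle $C=\{\ell=0\}\subset P$.

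Let $A$ be $h$-flat on $M$. Its \emph{vertices} are the isomorphism classes of irreducible summands $V$ of its restrictions to the pieces, and $X_V$ denotes the piece carrying $V$. Its \emph{edges} are the characters occurring in its restrictions to the tori.

\begin{prop}\label{PropGeneric}
For generic $h$, only countably many sets of vertices occur for $h$-flat connections $A$ of rank at most $n$, and each such $A$ has the following properties.
\begin{enumerate}
\item Each edge occurs in exactly one vertex on either side of its torus, with multiplicity one. Distinct edges on the same torus have distinct values of $m$.
\item The difference of restrictions $\bigoplus_VH^1(X_V;u(V))\to\bigoplus_zT_zP$ is an isomorphism.
\item For distinct vertices $V,V'$ on a piece $X$, we have $H^*(X;\Hom(V,V'))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By a \emph{configuration} we mean a finite set of distinct characters $z$ of the tori, together with a finite set of inequivalent irreducible $h$-flat connections $V$ on the pieces, where $V$ has boundary value $\bigoplus z^{\oplus n_{V,z}}$. Fix the discrete data. A rank one $V$ on a knot complement is replaced by the equation $\ell(z)=0$.

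For each other $V$, with its boundary value fixed, the $h$-flatness equation is a section of the bundle of $d_V$-closed 2-forms that pull back to zero on the boundary. Modulo gauge, its linearization has cokernel
$$H^2(X_V,\partial X_V;u(V))=H^1(X_V;u(V))^*,$$
and its kernel is that of the restriction $H^1(X_V;u(V))\to H^1(\partial X_V;u(V))$. Its index is therefore $-\frac12\dim H^1(\partial X_V;u(V))=-\sum_zn_{V,z}^2$. Apply Lemma \ref{LemAbund}(1) to the sum of these $V$ on each piece. It shows that the variations of $h$ span the sum of the cokernels. So the pairs consisting of $h$ and a configuration form a Banach manifold, which submerses to the manifold of allowed characters. Its projection to $\cP$ is Fredholm of index
\begin{equation}\label{EqDim}
\sum_z\Big(2-\sum_Vn_{V,z}^2\Big).
\end{equation}

If the configuration comes from $A$, each $z$ occurs on both sides of its torus, so no term of \eqref{EqDim} is positive. By the Sard--Smale theorem, for generic $h$ every term is zero and the configurations form a regular, countable set. The condition $m(z)=m(z')$ has codimension one and is avoided. This proves (1). Regularity says that the map in (2) is injective. It is onto because $\dim H^1(X_V;u(V))$ is at least the number of edges at $V$.

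In (3) the coefficients are acyclic on $\partial X$ by (1). So $H^0=H^3=0$ and $H^2$ is dual to $H^1$. Near a regular configuration the Banach manifold projects diffeomorphically to $\cP$, and the condition $H^1=0$ is open. The function in Lemma \ref{LemAbund}(3), taken for the sum of all vertices on $X$, leaves the configuration fixed. It changes the middle differential by a form that is definite on $H^1$. For a close approximation $g\in\cP$ to it, the first order change is still definite, so $H^1=0$ for $h+tg$ with small $t\ne0$. Hence the condition is also dense, and Baire's theorem completes the proof.
\end{proof}

By (1), the vertices and edges of $A$ form a graph $\Gamma(A)$. The multiplicity of a vertex in $A$ is constant on each component of $\Gamma(A)$. The ways of gluing the restrictions of $A$ are the unitary local systems on $\Gamma(A)$ with these multiplicities as ranks.

\begin{defn}
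A \emph{tree connection} is an irreducible $h$-flat connection $A$ for which $\Gamma(A)$ is a tree. For tree connections $A,A'$ we set $\ep(A)=(-1)^{\SF(u(A))}$ and
$$s(A,A')=\SF(\Hom(A,A'))-2\rk(A')\,\hcs(A)-2\rk(A)\,\hcs(A').$$
Here and below, spectral flow with coefficients in $\Hom$ is counted over $\C$.
\end{defn}

\begin{thm}\label{ThmTree}
For small generic $h$ there are finitely many tree connections of rank at most $n$, and
$$\la_n(M)=\sum_dw(d,\ep,s).$$
The sum is over all assignments of multiplicities $d_A\ge0$ to the tree connections such that $\sum d_A\rk(A)=n$.
\end{thm}

\begin{proof}
Restriction to the pieces maps the $h$-flat moduli space onto a countable compact Hausdorff space. So every fiber has arbitrarily small neighborhoods that are open and closed.

If $\Gamma(A)$ is a forest, the fiber through $A$ is a single sum of tree connections. It is nondegenerate by Proposition \ref{PropGeneric} and the Mayer--Vietoris sequence. It is thus isolated, and its weight is the corresponding term of the formula.

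Suppose instead that an edge $z$, on the torus $T_j$, lies on a cycle of $\Gamma(A)$. We use a version of Goldman's twist flow \cite{G}. Let $A'$ be any connection near the fiber. At each point of the collar $[-1,1]\times T_j$, take the holonomy of $A'$ around the meridian through that point. Let $E$ be its spectral projection for the eigenvalues near $e^{2\pi im(z)}$. Define a vector field by
$$\xi(A')=i\rho(u)E\,du,$$
where $\rho$ is a bump function of the collar coordinate $u$ with integral one. Since $E$ is parallel along meridians, $d_{A'}E\wedge d_{A'}E$ vanishes on each torus $\{u\}\times T_j$. The image of $E$ has degree zero, so the Chern--Weil formula gives $\int_{\{u\}\times T_j}\tr(EF_{A'})=0$. As $h$ is supported away from the collar, $d(\cs+h)(\xi)=0$ identically.

On the fiber, $\xi$ rotates the gluing map at $z$ by scalars. Let $e^{i\Theta}$ be the determinant of the monodromy of the local system around the cycle. Then $d\Theta(\xi)$ is a nonzero constant there. After framing at a base point, the fiber is a compact $U(n)$-manifold, and finitely many holonomies embed it in a product of copies of $U(n)$. Extend $e^{i\Theta}$ invariantly to a tubular neighborhood of the image, and average $d\Theta$ over thin tubes around the loops. This gives a perturbation $\eta$, defined near the fiber, with $\eta(\xi)\ne0$.

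For $t\ne0$, the form $d(\cs+h)+t\eta$ has no zeros near the fiber. By Proposition \ref{PropDeg}, every compact open set of solutions in this neighborhood has degree zero. The neighborhood contains no sum of tree connections, because at such a sum $\xi$ only changes gluing maps and is tangent to the gauge orbit. Compactness now gives both assertions.
\end{proof}

\section{Spectral flow calculations for knot complements}\label{Sec4}

Fix $j\ge1$ and write $X=X_j$ and $T=T_j$. Let $O$ be the complement of the unknot, carrying no perturbation. Replacing $X$ by $O$ changes $M_{S\cup\{j\}}$ into $M_S$. It identifies the tree connections on $M_S$ with those on $M_{S\cup\{j\}}$ that \emph{split} on $X$, that is, restrict to sums of rank one connections.

Characters $z,z'\in C$ extend flatly over $X$ and $O$. Define
$$\sigma_j(z,z')=\SF_{X\cup-O}(\Hom(z,z'))-\SF_{O\cup-O}(\Hom(z,z')),$$
where the first operator includes the Hessian of $h$ on $X$. By the index theorem this does not depend on the gauge, and taking adjoints shows that it is symmetric. At $z=z'$ both operators are untwisted and have a two-dimensional kernel. At nearby points with $z\ne z'$, the two small eigenvalues are the two square roots of the small eigenvalue of $d^*d$ on 0-forms. Hence $\sigma_j$ vanishes on and near the diagonal. Elsewhere it is locally constant off the \emph{wall}, by which we mean the set of pairs $z\ne z'$ with $H^1(X;\Hom(z,z'))\ne0$.

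\begin{lem}\label{LemExc}
Let $j\notin S$, and let $A,A'$ be tree connections on $M_S$. Passing to $M_{S\cup\{j\}}$ preserves $\ep(A)$ and adds to $s(A,A')$ the number
$$\sigma_j(A,A')=\sum_{z,z'}\sigma_j(z,z'),$$
where $z$ and $z'$ run over the edges of $A$ and $A'$ on $T$.
\end{lem}

\begin{proof}
Write $M_S=O\cup Y$. Choose trivializations in which, over $X$ and over $O$, the connections are constant diagonal multiples of a closed 1-form. These extend over $Y$ for suitable logarithms of the meridian holonomies. The Chern--Simons integrands vanish on $X$ and on $O$. So $\cs$ is unchanged, and hence so is $\hcs$.

Give $Y$ the coefficients $\Hom(A,A')$, and give $X$, $O$ and $-O$ the coefficients $\bigoplus\Hom(z,z')$. Glue forms on $X\sqcup O$ to forms on $Y\sqcup-O$ by the rotation matrix of angle $\vartheta\in[0,\pi/2]$, acting on the two copies of the collar. Scale the connections and Hessians by $t\in[0,1]$. This gives a square of self-adjoint elliptic operators.

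For $t=0$ and for $t=1$ the operators come from complexes, and $H^*(X)$ and $H^*(O)$ have the same image $\Lambda$ in $H^*(T)$. Rotations preserve $\Lambda\oplus\Lambda$, so by Mayer--Vietoris the dimension of the kernel is independent of $\vartheta$. The spectral flows along $\vartheta=0$ and $\vartheta=\pi/2$ therefore agree:
$$\SF_{X\cup Y}+\SF_{O\cup-O}=\SF_{O\cup Y}+\SF_{X\cup-O}.$$
This is the formula for $s$. The sign is preserved because $\sigma_j(A,A)$ is even.
\end{proof}

Let $\cR_j$ be the moduli space of irreducible $h$-flat connections $V$ of rank two on $X$, with an ordering of their boundary characters $z,z'$. By \eqref{EqDim}, for generic $h$ we always have $z\ne z'$, and $\cR_j$ is a regular surface. Regularity means that $H^1(X;u(V))$ injects into $H^1(T;u(V))$, so $\cR_j$ is immersed in $P^2$. We now orient it.

On the collar the equation $Dx=0$ reads $\partial_ux+S_Tx=0$. Let $\Pi_+,\Pi_-,\Pi_0$ be the spectral projections of $S_T$, and consider the Fredholm operator
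$$\mathbb D_Xx=(Dx,\ \Pi_-x|_T).$$
Suppose the coefficients are $h$-flat and $H^*(X)\to H^*(T)$ is injective. Then $\mathbb D_X$ is onto, and $\Pi_0$ identifies its kernel with the image of this map. This is the Hodge theory of \cite[\S4]{APS}, which applies because our complex is the de Rham complex on the collar.

For $V\in\cR_j$ we have $H^*(T;u(V))=H^*(T)\otimes\R^2$. Write its elements as $(\xi,a,f)$ according to degree; the sign of the coordinate $f$ is fixed in the next proof. For $0\le t\le1$, let $\Lambda_t$ be the oriented plane of pairs $(\xi,f)$ with basis
$$\big((1,1),\,0\big),\qquad\big((1-t)(1,-1),\ t(1,-1)\big).$$
The kernel of $\mathbb D_X$ at $V$ is $\Lambda_1\oplus T_V\cR_j$.

Choose a split connection $V^0$, not necessarily flat, that equals $V$ on the collar, and use no Hessian term with it. At $V^0$ the operator $\mathbb D_X$ is the sum of a complex linear operator of index zero and a surjective operator with kernel $\Lambda_0\oplus T(C\times C)$. Orienting $C$ by $dm$, we obtain an orientation of its determinant line. We orient $T_V\cR_j$ by transporting this along a path from $V^0$ to $V$ that is constant on the collar. Interchanging $z$ and $z'$ reverses $\Lambda_t$ and $C\times C$, so it reverses $\cR_j$.

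\begin{lem}\label{LemSign}
This orientation does not depend on $V^0$.

Let a closed manifold be the union of knot complements $X_j$ and a manifold $Y$, and let $A$ be a nondegenerate perturbed flat connection on it. Suppose that $A$ splits on $Y$, has summands of rank at most two on the $X_j$, and has no repeated character on any $T_j$. Form $A^0$ by replacing each rank two summand $V$ with $V^0$. Suppose the map of Proposition \ref{PropGeneric}{\rm(2)} remains an isomorphism when each $T_V\cR_j$ is replaced by $T(C\times C)$. Then $(-1)^{\SF(A^0,A)}$ is the ratio of the signs of the determinants of these two maps.
\end{lem}

\begin{proof}
Here $X$ and $T$ denote the unions of the $X_j$ and of the $T_j$. Insert a neck of length $R$ along $T$. Add to $D$ the nonnegative operator $\kappa$ on 0-forms given on the neck by $\rho(u)$ times the projection to $H^0(T)$, with $\rho$ a bump function of integral one. Suppose $D$ comes from a complex and $(D+t\kappa)(\xi,a)=0$ with $t>0$. Then $d\xi=0$ and $\langle\kappa\xi,\xi\rangle=0$, so $\xi=0$ and $a\in H^1$. Adding $\kappa$ therefore makes the zero modes positive and causes no other crossing. This applies at $A$, and to the diagonal part at $A^0$. The off-diagonal part at $A^0$ is complex linear and does not affect signs.

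Solving the equation on the neck identifies the determinant line of $D+\kappa$ with that of the operator on $X\sqcup Y$ given by
$$(x,y)\mapsto\big(Dx,\ Dy,\ \Pi_-(x-e^{RS_T}y),\ \Pi_+(y-e^{-RS_T}x),\ \Pi_0y-\varsigma\Pi_0x\big).$$
Here $\varsigma(\xi,a,f)=(\xi,a,f+\xi)$, for the appropriate sign of the coordinate $f$. This family extends continuously to $R=\infty$. There it consists of $\mathbb D_X$, its analogue for $Y$, and the finite rank matching map $\Pi_0y-\varsigma\Pi_0x$. Nondegeneracy implies that the cohomology of each side injects into that of $T$. So $(-1)^{\SF(A^0,A)}$ compares the determinants of the matching maps on the kernels at $A^0$ and at $A$, with the transported orientations.

The odd parts of the two matching maps are the maps in the statement. We join the even parts using the planes $\Lambda_t$. On the $X$ side we then have $\langle\xi,f\rangle\ge0$, while on the $Y$ side this pairing vanishes. An element of the kernel thus satisfies $\langle\xi,f+\xi\rangle=0$, which forces $\xi=0$. For $t<1$ this implies $f=0$. For $t=1$, a nonzero $f$ would come from a class in $H^2$ of the closed manifold, and there is none. So the even determinant keeps its sign, and the formula follows.

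Finally, take two choices of $V^0$ and extend them over $\Si_j$ by the same split connection on the solid torus. Both extensions are sums of connections on trivial line bundles, so the spectral flow between them is even. Letting $R\to\infty$ as above shows that transport from one choice to the other preserves the orientation of $\det\mathbb D_X$.
\end{proof}

The next result is a rank two unitary form of the relation between signatures and bifurcation points in \cite{H2}.

\begin{prop}\label{PropCycle}
For small generic $h$, adding the wall compactifies $\cR_j$ to a surface with boundary, and the weighted chain
$$Z_j=\cR_j-\sigma_j\cdot(C\times C)$$
is a cycle in $P^2$. Interchanging the factors of $P^2$ takes $Z_j$ to $-Z_j$.
\end{prop}

\begin{proof}
At $z\oplus z$ we have $H^1(X;u(2))=u(2)$ and $H^2=0$. So the nearby solutions are equivariantly parametrized by $u(2)$ and are all reducible, uniformly for small $h$. Off the diagonal and the wall, the nearby solutions are reducible too. By compactness, the ends of $\cR_j$ lie on the wall. By Lemma \ref{LemAbund}(3), the Hermitian operators on $X\cup-O$, parametrized by the pairs $z\ne z'$, are generically transverse to the strata of corank $b$. These have codimension $b^2$. So the wall is a curve along which a simple eigenvalue crosses zero transversely.

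Fix a point of the wall. On $-O$ put a holonomy perturbation along the core, of the form $\tr\psi(\hol)$. Its rank one solutions form a graph $\ell=\text{const}\cdot\psi'(m)$. Choose $\psi$ so that this graph is $\ell=\delta(m-c)$ near $z$ and $\ell=\delta(m-c')$ near $z'$. Here $\delta\ne0$ is small and $c,c'$ are parameters. The off-diagonal complex on $-O$ remains acyclic, so all nearby solutions on $-O$ split. Hence each solution on $X$ near $z\oplus z'$ extends over $X\cup-O$ for exactly one value of the parameters, namely
$$(c,c')=(m-\ell/\delta,\ m'-\ell'/\delta).$$

On this closed manifold the first cohomology at our point is $\C$. The reduction used in Proposition \ref{PropDeg} gives a smooth function $f(c,c',t)$, where $t\ge0$ is the squared modulus on $\C$. Locally,
$$C\times C=\{t=0\},\qquad\cR_j=\{t>0,\ f_t=0\},$$
and $f_t(c,c',0)$ vanishes transversely along the wall. Thus the closure of $\cR_j$ is a half-disk near our point.

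By \eqref{EqLocal}, $\sigma_j$ is locally a constant plus the indicator function of $\{f_t(c,c',0)<0\}$. Likewise, the sign of an irreducible solution relative to the split one is $\sgn f_{tt}$. By Lemma \ref{LemSign}, this sign is the local degree of $(c,c')$ on $\cR_j$ at any regular point. A given Lagrangian plane is transverse to $\{\ell=\delta m,\ \ell'=\delta m'\}$ for all but at most two values of $\delta$. By trying three values, we may assume that the half-disk contains a regular point.

It follows that $\cR_j$ is oriented as part of the boundary of the region $\{t\ge0,\ f_t\le0\}$ with orientation $dt\,dc\,dc'$. The rest of that boundary is $\{t=0,\ f_t\le0\}$ with orientation $-dc\,dc'$. So $Z_j$ is locally this boundary plus a constant multiple of $C\times C$, and it is a cycle. The last claim holds because $\sigma_j$ is symmetric.
\end{proof}

\section{The $SU(n)$ Casson invariant of spliced sums}\label{Sec5}

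For small $h$, the implicit function theorem shows that the rank one $h$-flat connections on $X_0$ form an $r$-torus $\cL$. There is no obstruction, because $H^2(X_0,\partial X_0)\to H^2(X_0)$ is zero. The image of $\cL$ in $P^r$ is close to the subtorus $m_j=\sum_kB_{jk}\ell_k$.

Suppose $r=n-1$. Let $\mathcal T_n$ be the set of trees with vertices $1,\dots,n$ and edges labelled $1,\dots,r$. For $\tau\in\mathcal T_n$, let $a_j<b_j$ be the ends of the $j$-th edge, and set
$$G^\tau_{jk}=\langle e_{a_j}-e_{b_j},\ e_{a_k}-e_{b_k}\rangle,$$
where $e_a$ is the standard basis of $\R^n$. Index the factors of $P^{nr}$ by pairs $(a,j)$. Let $Z_\tau$ be the product cycle having $Z_j$ in the factors $(a_j,j)$ and $(b_j,j)$ for each $j$, and $C$ in all other factors. We normalize the sign of the intersection number $Z_\tau\cdot\cL^n$ so that it becomes $+1$ when every $Z_j$ is replaced by $C\times C$.

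\begin{prop}\label{PropAlt}
The sum $\sum_S(-1)^{r-|S|}\la_n(M_S)$ vanishes if $r\ge n$. If $r=n-1$, it equals $\frac1{n!}\sum_{\tau\in\mathcal T_n}Z_\tau\cdot\cL^n$.
\end{prop}

\begin{proof}
For a tree connection $A$ on $M$, let $J(A)$ be the set of $j\ge1$ such that $A$ does not split on $X_j$. The tree connections on $M_S$ are those with $J(A)\subset S$, and the conclusions of Proposition \ref{PropGeneric} pass from $M$ to $M_S$. Let $v_j$ be the number of vertices of $A$ on $X_j$. The tree $\Gamma(A)$ has $r\rk(A)$ edges, so
\begin{equation}\label{EqCount}
|J(A)|\le\sum_{j\ge1}\big(\rk(A)-v_j\big)=v_0-1\le\rk(A)-1.
\end{equation}

Apply Theorem \ref{ThmTree} to every $M_S$. Fix a sum $A_1\oplus\dots\oplus A_k$ of tree connections of total rank $n$, with repetitions allowed, and let $J=\bigcup J(A_u)$. This sum occurs exactly for the sets $S\supset J$. By Lemma \ref{LemExc}, its total contribution is the iterated difference of $w(d,\ep,\cdot)$ in the directions $\sigma_j$ for $j\notin J$. By \eqref{EqCount}, the order of this difference is
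$$r-|J|\ge r-n+k.$$
Since $w$ has degree at most $k-1$, the contribution vanishes when $r\ge n$.

If $r=n-1$, the contribution vanishes unless $|J|=n-k$. In that case the sets $J(A_u)$ are disjoint and equality holds in \eqref{EqCount}. So each $A_u$ splits into lines on $X_0$. For each $j\in J(A_u)$ it has one vertex of rank two on $X_j$, and these vertices join the lines into a tree. By \eqref{EqTop}, the alternating sum is
\begin{equation}\label{EqSum}
\sum_k\frac1{k!}\sum_{(A_1,\dots,A_k)}\prod_u\ep(A_u)\ \sum\ \prod_{j\notin J}\big(-\sigma_j(z_j,z_j')\big).
\end{equation}
The inner sum is over all ways of completing this forest on $n$ lines to a tree by edges labelled $j\notin J$. The characters $z_j,z'_j$ are the restrictions to $T_j$ of the ends of the edge $j$.

Number the $n$ lines, in any of $n!$ ways, and forget the order of the $A_u$. Each term then gives a tree $\tau\in\mathcal T_n$ and an intersection point of $Z_\tau$ with $\cL^n$. Its component in $Z_j$ lies in $\cR_j$ for $j\in J$, and in $C\times C$ otherwise.

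Conversely, take an intersection point and let $J$ be the set of $j$ for which its component lies in $\cR_j$. The edges in $J$ form a forest on $1,\dots,n$, and each of its trees glues to an $h$-flat connection on $M$ with connected graph. This connection has rank one or contains a rank two vertex exactly once. So all its multiplicities are one, and it is a tree connection.

By Proposition \ref{PropGeneric}, the intersection points are transverse and avoid the walls. The local sign is a product over the trees of the forest. A split connection on $M$ has even spectral flow, since the kernel of its diagonal part remains $H^0$ for small $h$. So by Lemma \ref{LemSign}, the factor belonging to $A_u$ is $\ep(A_u)$. The local intersection numbers are thus the terms of \eqref{EqSum}.
\end{proof}

\begin{thm}\label{main}
Let $n\ge2$. Let $L$ be any framed link of $r$ components in a homology sphere, let $K_1,\dots,K_r$ be any knots in homology spheres, and define $Q$ by \eqref{EqQ}. Then $\sum_S(-1)^{r-|S|}\la_n(M_S)$ vanishes for $r\ge n$. For $r=n-1$ it equals
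$$\frac1{n!}\sum_{\tau\in\mathcal T_n}\det\big(G^\tau_{jk}Q_{jk}\big)_{j,k}
=\frac1{n^2}\sum_{\pi\in S_r}\sgn(\pi)\prod_{c}\big(n(|c|+1)\big)\prod_{j=1}^rQ_{j\pi(j)},$$
where $c$ runs over the cycles of $\pi$.
\end{thm}

\begin{proof}
We compute $Z_\tau\cdot\cL^n$ in homology. Use coordinates $(m_j,\ell_j,m'_j,\ell'_j)$ on $Z_j$. The sum $\ell_j+\ell_j'$ is small, since it is proportional to the integral of the trace of the curvature over a Seifert surface. So we may deform $Z_j$ into the 3-torus $\ell_j'=-\ell_j$. By the symmetry in Proposition \ref{PropCycle}, its periods have the form
$$\int_{Z_j}dm_j\wedge dm_j'=\alpha_j,\qquad\int_{Z_j}dm_j\wedge d\ell_j=\int_{Z_j}dm'_j\wedge d\ell_j=\beta_j.$$

The cycle $\cL^n$ is dual to $\bigwedge_{a,j}(dm_{aj}-\sum_kB_{jk}\,d\ell_{ak})$. On $Z_\tau$ we have $\ell_{ak}=\langle e_a,e_{a_k}-e_{b_k}\rangle\ell_k$. Integrate over the factors $C$, and subtract the form with index $(a_j,j)$ from the form with index $(b_j,j)$. This gives
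$$Z_\tau\cdot\cL^n=\int_{\prod Z_j}\bigwedge_j\Big(dm_j-\sum_kB_{jk}\,d\ell_{a_jk}\Big)\wedge\Big(d(m_j'-m_j)+\sum_kB_{jk}G^\tau_{jk}\,d\ell_k\Big).$$
Since $d(m'_j-m_j)\wedge d\ell_j$ has period zero, a nonzero term must take $dm_j$ from the first bracket for every $j$. Therefore
$$Z_\tau\cdot\cL^n=\det\big(\alpha_j\delta_{jk}+G^\tau_{jk}B_{jk}\beta_k\big).$$

To find $\alpha_j$ and $\beta_j$, apply this formula and Proposition \ref{PropAlt} with $n=2$ to the single knot $K_j$. Take for $L$ the unknot in $S^3$ with framing $f=0$ or $1$; we may assume that the perturbation on $X_j$ is generic for these two cases as well. The spliced sum is $-1/f$ surgery on $K_j$. Casson's surgery formula \cite{AM} gives
$$\tfrac12(\alpha_j+2f\beta_j)=\la_2(\Si_j)+f\Delta''_{K_j}(1).$$
Hence $\alpha_j=2\la_2(\Si_j)$ and $\beta_j=\Delta''_{K_j}(1)$. As $G^\tau_{jj}=2$, this proves the first expression.

For the second, fix $\pi$ with cycles $c_1,\dots,c_p$ and consider $\prod_jG^\tau_{j\pi(j)}$. A fixed point contributes the factor $2$. A longer cycle contributes zero unless its consecutive edges meet. In a tree this forces all its edges to share a vertex, and the factor is then $1$. Thus $\sum_\tau\prod_jG^\tau_{j\pi(j)}$ counts trees together with a choice, for each cycle, of a vertex common to its edges.

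Replace the star formed by each $c_i$ with a new vertex joined to the $|c_i|+1$ vertices of the star. The result is a spanning tree of the complete bipartite graph $K_{n,p}$ in which the new vertices have degrees $|c_i|+1$. The Pr\"ufer code shows that there are $n^{p-1}(n-1)!/\prod|c_i|!$ such trees. Each arises in $\prod(|c_i|+1)!$ ways. Dividing by $n!$ gives $n^{p-2}\prod(|c_i|+1)$, as required.
\end{proof}

The set $\mathcal T_n$ has $n^{n-2}(n-1)!$ elements, and $\det G^\tau=n$. This gives the example in the introduction, and shows that the degree is exactly $n-1$.

\begin{cor}\label{Cor3}
For any knots $K_1\subset\Si_1$ and $K_2\subset\Si_2$,
\begin{align*}
\la_{SU(3)}(M(K_1,K_2))={}&\la_{SU(3)}(\Si_1)+\la_{SU(3)}(\Si_2)\\
&+4\la_2(\Si_1)\la_2(\Si_2)-\Delta''_{K_1}(1)\Delta''_{K_2}(1).
\end{align*}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the Hopf link with $n=2$ and $n=3$, and subtract.
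\end{proof}

For unknots this is the connected sum formula of \cite{BH2}. In the next result, $pK$ denotes the connected sum of $p$ copies of $K$.

\begin{cor}\label{CorPoly}
Let $K_1,K_2$ be knots in $S^3$. Then $\la_n(M(pK_1,qK_2))$ is a polynomial in $p,q\ge0$ of degree at most $n-1$. Its part of degree $n-1$ vanishes if $n$ is even. If $n=2k+1$, it equals
$$\gamma_n\big(pq\,\Delta''_{K_1}(1)\Delta''_{K_2}(1)\big)^k,\qquad\gamma_n=\frac{(-1)^k}{n^2}\sum_{i=0}^k\binom{n-i}{k-i}\frac{(2n)^i}{i!}\ne0.$$
For instance, $\gamma_3=-1$ and $\gamma_5=4$.
\end{cor}

\begin{proof}
The manifold $M(pK_1,qK_2)$ is the spliced sum along the link made of $p$ and $q$ zero-framed parallel copies of the components of the Hopf link. So Theorem \ref{main} computes the differences of order at least $n-1$ at $p=q=0$, and Newton's formula gives polynomiality.

A permutation contributes only if it interchanges the two families of copies. This forces $n=2k+1$, with $k$ copies in each family. Restricting $\pi^2$ to the first family is a $k!$-to-one map onto $S_k$, and it halves the lengths of the cycles. By the exponential formula,
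\begin{align*}
n^2\gamma_n&=\frac1{k!}\sum_{\pi'\in S_k}\prod_{c}\big(-n(2|c|+1)\big)=[x^k]\exp\Big(-n\sum_{l\ge1}\frac{2l+1}{l}x^l\Big)\\
&=[x^k]\sum_{i\ge0}\frac{(-2nx)^i}{i!}(1-x)^{n-i}.\qedhere
\end{align*}
\end{proof}

\section{Spliced sums along $(2,q)$ torus knots}\label{Sec6}

For odd $q_1,q_2\ge3$, let $M(q_1,q_2)$ be the spliced sum of the $(2,q_1)$ and $(2,q_2)$ torus knots. The group of the $(2,q)$ torus knot is $\langle a,b\mid a^2=b^q\rangle$, and the central element $a^2$ is the longitude times the $2q$-th power of the meridian.

We use Klassen's description \cite{K} of its irreducible $SU(2)$ representations; see also \cite[\S4]{BHi}. They send $a^2$ to $-1$ and have $H^1(X;su(2))=\R$. They form one open arc for each even $N$ with $0<N<q$. The arc is parametrized by the numbers $x$ with $|qx|<N/2$, where $e^{\pm\pi i(x+1/2)}$ are the eigenvalues of the meridian.

\begin{lem}\label{LemRank3}
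For small generic $h$, the manifold $M(q_1,q_2)$ has no tree connection of rank two. Those of rank three are close to, and in bijection with, flat connections indexed by even integers $0<N_i<q_i$ and numbers $\nu_i\in\frac12+\Z$ with $|\nu_i|<N_i/2$. The meridian and longitude of $K_1$ have holonomies
$$\diag(1,-e^{2\pi ix},-e^{-2\pi ix})\quad\text{and}\quad\diag(-e^{-2\pi iy},-e^{2\pi iy},1),$$
where $q_1x+y=\nu_1$ and $x+q_2y=\nu_2$. All of them have $\ep=-1$.
\end{lem}

\begin{proof}
A tree connection with $|J(A)|\le1$ comes from $S^3$, so it has rank one. By \eqref{EqCount}, there is none of rank two. One of rank three has a rank two vertex $V_i$ on each $X_i$, and these share one line on $X_0=[0,1]\times T$.

As $h\to0$, the boundary holonomies tend to the displayed form with $|x|,|y|\le\frac12$. If $V_1$ had a reducible limit, then $|y|=\frac12$ and $V_2$ would tend to the trivial connection. This was excluded in the proof of Proposition \ref{PropCycle}. So both limits are irreducible, and each is an $SU(2)$ representation twisted by a character. They are determined by $N_1,N_2,x,y$, subject to
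$$|q_1x|<N_1/2,\qquad|q_2y|<N_2/2,\qquad\nu_1,\nu_2\in\tfrac12+\Z.$$
These conditions imply $|\nu_i|<(N_i+1)/2$, and hence $|\nu_i|<N_i/2$. Conversely, given such $\nu_i$, the solution $x=(q_2\nu_1-\nu_2)/(q_1q_2-1)$ satisfies $|x|<\frac12$, and likewise $|y|<\frac12$. Then $|q_1x|\le|\nu_1|+|y|<N_1/2$, and similarly for $y$.

The intersections are transverse because $q_1q_2\ne1$, so each persists uniquely for small $h$. Their number is $(q_1^2-1)(q_2^2-1)/16=\Delta''_{K_1}(1)\Delta''_{K_2}(1)$. By Theorem \ref{ThmTree} and Corollary \ref{Cor3}, the sum of their signs is the negative of this number.
\end{proof}

\begin{rem}\label{Rem16}
The number $(q_1^2-1)(q_2^2-1)/16$ also appears in the proof of \cite[Theorem 5.2]{BHi}. There it is multiplied by four, to allow for conjugating either restriction by a Weyl group element. Such a conjugation moves the eigenvalue $1$ of the meridian out of the position forced by the other side, so it produces no further representation. This and the sign account for the difference between $-4$ and $16$.

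For knots in $S^3$, the constant is $-4$ for the integer-valued invariant $\tau_{SU(3)}$ as well. By \cite[\S3]{BHK}, the difference $\la_{SU(3)}-\tau_{SU(3)}$ is a linear combination of the degrees of the components of the flat $SU(2)$ moduli space. These vanish by the proof of Theorem \ref{ThmTree}, since there are no tree connections of rank two.
\end{rem}

We next compute Chern--Simons invariants by the method of Kirk and Klassen \cite{KK}. Let $\mathcal O$ be the ring $\Z[1/(n!\,q_1q_2)]$.

\begin{lem}\label{LemCS}
Let $n\geq 3$. There is a nonzero $\Phi\in\Z[t]$, depending only on $n$, with no repeated root and with $\Phi(1)=0$, such that $\Phi(q_1q_2)\cs(A)\in\mathcal O$ for all flat $A$ of rank at most $n$ on $M(q_1,q_2)$. The flat connections of Lemma \ref{LemRank3} satisfy, with a fixed sign,
$$2\cs(A)\equiv\pm\frac{q_2\nu_1^2-2\nu_1\nu_2+q_1\nu_2^2}{q_1q_2-1}\pmod{\mathcal O}.$$
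\end{lem}

\begin{proof}
On each irreducible summand of $A|_{X_1}$, the element $a^2$ acts as a scalar. Conjugate the image of $b$ along an analytic path until it commutes with that of $a$, and then deform through abelian representations to the trivial one. By Rellich's theorem the boundary holonomy can be diagonalized analytically along the way. Read backwards, its logarithms give a path of vectors $(m,\ell)\in\R^{\rk A}\times\R^{\rk A}$.

The path runs from $0$ to some $(m^0,0)$ with $\ell=0$. After that, $\ell+2q_1m$ and the sum of the coordinates of $m$ in each summand stay constant. Let $\Pi_1$ be the orthogonal projection subtracting from each coordinate the average over its summand. At the endpoint,
$$u:=\ell+2q_1\Pi_1m=2q_1\Pi_1m^0,\qquad\int\langle m,d\ell\rangle=\frac{|u|^2}{4q_1}-q_1|\Pi_1m|^2.$$
Within a summand the coordinates of $2q_1m^0$ differ by integers, so $n!\,u$ is integral. The same holds on $X_2$ with $m$ and $\ell$ interchanged, for a projection $\Pi_2$ and the vector $v=m+2q_2\Pi_2\ell$.

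We may change $m^0$, and its analogue on $X_2$, by integer vectors. So we can make the two paths end at the same point. By Stokes' theorem, $\pm\cs(A)$ is the integral of $\langle m,d\ell\rangle$ around the resulting loop. Modulo $\mathcal O$, this gives
\begin{equation}\label{EqCS}
\mp\cs(A)\equiv q_1|\Pi_1m|^2+q_2|\Pi_2\ell|^2+\langle m,\ell\rangle=\tfrac12\big(\langle m,u\rangle+\langle\ell,v\rangle\big).
\end{equation}

We have $(1-4q_1q_2\Pi_2\Pi_1)m=v-2q_2\Pi_2u$. A product of two orthogonal projections is diagonalizable, so the entries of $(1-4t\,\Pi_2\Pi_1)^{-1}$ have only simple poles. Only finitely many pairs $\Pi_1,\Pi_2$ occur. Take for $\Phi$ a common denominator without repeated roots, multiplied by $t-1$ if necessary. Then $\Phi(q_1q_2)m$ and $\Phi(q_1q_2)\ell$ have entries in $\mathcal O$, which proves the first claim.

The quadratic form in \eqref{EqCS} has gradient $(u,v)$. So its value modulo $\mathcal O$ is unchanged when $(m,\ell)$ is shifted by a half-integer vector. For the connections of Lemma \ref{LemRank3} we may thus evaluate it at $m=(0,x,-x)$ and $\ell=(-y,y,0)$. The value is $\frac12(\nu_1x+\nu_2y)$, which gives the second claim.
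\end{proof}

\begin{thm}\label{nofinite}
For every $n\ge4$, the matrix with entries $\la_n(M(q_1,q_2))$ has infinite rank. Consequently $\la_n(M(K_1,K_2))$ is not a polynomial in finitely many complex-valued invariants of $K_1$ and of $K_2$.
\end{thm}

\begin{proof}
A polynomial formula would give finite rank, so it suffices to prove the first claim. Restrict to $q_1,q_2$ large enough that $\Phi(q_1q_2)\ne0$, and write $F(q_1,q_2)=\la_n(M(q_1,q_2))$. The polynomials $w$ have coefficients in $\Z[1/n!]$. By Theorem \ref{ThmTree} and Lemma \ref{LemCS},
\begin{equation}\label{EqDenom}
F(q_1,q_2)\in\Z\big[1/(n!\,q_1q_2\,\Phi(q_1q_2))\big].
\end{equation}

Let $p$ be a large prime that divides $q_1q_2-1$ exactly once. Then it divides $\Phi(q_1q_2)$ exactly once, so every $s(A,A')$ has $p$-adic valuation at least $-1$. A sum of $k$ tree connections therefore has weight of valuation at least $1-k$.

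Let $\theta$ be the unique tree connection of rank one; it has $\hcs(\theta)=0$ and $s(\theta,\theta)=0$. By Lemma \ref{LemRank3}, the only sums with $k\ge n-2$ are $\theta^{\oplus n}$, of weight zero, and $A\oplus\theta^{\oplus(n-3)}$ with $A$ of rank three. For the latter, \eqref{EqTop} reduces to $-(-s(A,\theta))^{n-3}/(n-3)!$, and $-s(A,\theta)\equiv2\hcs(A)$ modulo $\Z$. The numerator in Lemma \ref{LemCS} is congruent to $q_2(\nu_1-q_1\nu_2)^2$ modulo $p$. Hence $p^{n-3}F(q_1,q_2)$ is congruent modulo $p$ to a unit times
$$R(q_1,q_2)=\sum_{N_1,N_2,\nu_1,\nu_2}(\nu_1-q_1\nu_2)^{2n-6}.$$

This sum is $(2n-6)!$ times the coefficient of $t^{2n-6}$ in $\Psi_{q_1}(t)\Psi_{q_2}(q_1t)$, where
$$\Psi_q(t)=\sum_N\sum_\nu e^{\nu t}=\frac{\cosh(qt/2)-\cosh(t/2)}{2\sinh^2(t/2)}.$$
So $R\in\Q[q_1,q_2]$. Moreover,
$$\lim_{q\to0}q^2\,\Psi_q(t)\Psi_{1/q}(qt)=-\frac{\tanh^2(t/4)}{t^2}.$$
All even Taylor coefficients on the right are nonzero, because $\tanh^2=1-\tanh'$. Thus the Laurent polynomial $R(q,1/q)$ is not zero.

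Suppose that $F$ has finite rank. Choosing a maximal invertible submatrix gives an identity
$$F(q_1,q_2)=\sum_{i,j}c_{ij}\,F(q_1,b_i)\,F(a_j,q_2),$$
with finitely many fixed odd integers $a_j,b_i$ and rational numbers $c_{ij}$. For large $p$ there is a nonzero residue $q$ modulo $p$ at which $R(q,1/q)$, all $\Phi(qb_i)$ and all $\Phi(a_j/q)$ are nonzero. Choose large odd integers $q_1\equiv q$ and $q_2\equiv1/q$ so that $p$ divides $q_1q_2-1$ exactly once. By \eqref{EqDenom}, the right side of the identity is $p$-integral. The left side has valuation $3-n<0$, a contradiction.
\end{proof}

\end{document}
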